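\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Experimental Design for Many Objectives at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial time rounding algorithm for experimental design that does not look at the objective.
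In dimension $d$, it uses $O(qd)$ more experiments than the fractional solution.
For each objective of curvature at most $q$, its output is at least as good as the fractional solution with probability $1-e^{-q^2}$.
This recovers the known budgets for D/A/E-design and $p$-norm design, and extends them to a large class of objectives.
For G-design and other minimax problems with $m$ targets, a $(1+\eps)$-approximation needs only a budget of $O(d\sqrt{\log m}/\eps)$, compared with the previous $O(d/\eps^2)$.
We show that the dependence on the curvature and on the number of targets is optimal.
\end{abstract}

\section{Introduction}

An instance of experimental design consists of $d\times d$ matrices $A_1,\dots,A_n\succeq0$, a prior $B\succeq 0$, and a budget $k$.
We look for a set $S$ of at most $k$ experiments whose information matrix $Y_S:=B+\sum_{i\in S}A_i$ is as large as possible.
In the classical setting, $B=0$ and $A_i=v_iv_i^\top$.
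Quality is measured by an \emph{objective} to be minimized, that is, a function $\Phi$ on positive definite matrices such that $\Phi(Y)\le\Phi(X)$ whenever $Y\succeq X$.
Standard examples are:
\begin{itemize}
\item $\Phi_p$-design: $(\frac1d\tr Y^{-p})^{1/p}$, which gives D/A/E-design for $p=0,1,\infty$.
\item Minimax design: $\max_{j\le m}g_j^\top Y^{-1}g_j$, the largest variance among $m$ given targets $g_j$.
\item G-design: the minimax design in which the targets are $v_1,\dots,v_n$.
\end{itemize}
The usual approach is to round a solution of the relaxation
\begin{equation}\label{eq:relax}
\text{minimize }\ \Phi\Big(B+\sum_{i=1}^n x_iA_i\Big)\quad\text{subject to}\quad \sum_{i=1}^n x_i\le k,\quad x\in[0,1]^n .
\end{equation}
Write $a\gtrsim b$ if $a\ge Cb$ for a sufficiently large constant $C$.
In the classical setting, a $(1+\eps)$-approximation is known in the following cases.
\begin{enumerate}
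\item For D-design and A-design, when $k\gtrsim d/\eps$~\cite{NST19,LZ21}.
\item For $\Phi_p$-design, when $k\gtrsim pd/\eps$, by Lau, Wang and Zhou~\cite{LWZ23}.
\item For every objective with $\Phi(tY)=\Phi(Y)/t$, when $k\gtrsim d/\eps^2$~\cite{AZLSW21} or $k\gtrsim d^2/\eps$~\cite{Puk06}.
\end{enumerate}
The first two results rely on the formula for one particular objective.
The third is general, and to our knowledge it is the best available for minimax design and G-design.
This leaves two questions.
Which property of an objective allows a budget linear in $d/\eps$?
And how many such objectives can a single design serve?

Our answer to the first question is the following parameter.

\begin{definition}[Curvature]\label{d:curv}
Let $\kappa\ge1$.
An objective $\Phi$ has curvature at most $\kappa$ if for every $X\succ0$ there is $H\succeq0$ such that
\[
\Phi\big(X+E+\kappa EX^{-1}E\big)\le\Phi(X)-\inner{H}{E}
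\]
for all symmetric $E$ with $\|X^{-1/2}EX^{-1/2}\|\le1/\kappa$.
\end{definition}

In words, adding $\kappa EX^{-1}E$ pays for the nonlinear effect of an error $E$.
The property is invariant under a change of basis, and it continues to hold when $\kappa$ is increased.
The next lemma, proved in Appendix~\ref{a:omitted}, gives many examples.

\begin{lemma}\label{l:examples}
Let $\kappa,p\ge1$ be real numbers.
\begin{enumerate}
\item A $C^2$ objective with $\nabla^2\Phi(Y)[E,E]\le\kappa\inner{-\nabla\Phi(Y)}{EY^{-1}E}$ for all $Y\succ0$ and all symmetric $E$ has curvature at most $6\kappa$.
\item If $F$ is concave and nondecreasing on positive definite matrices, then $F(Y^{-1})$ has curvature at most $2$.
\item For any matrices $K_j$ with $d$ rows, $\sum_j\tr\big((K_j^\top Y^{-1}K_j)^p\big)$ has curvature at most $2p$.
\end{enumerate}
\end{lemma}

The second item covers $\Phi_p$ for $0\le p\le1$, the variance of a single target, and the ratios of elementary symmetric polynomials in~\cite{NST19}.
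The third covers the $p$-th power of $\Phi_p$, also for a subset of the parameters, and the $p$-th power of the $\ell_p$-norm of any list of variances.

\subsection{Main Result}

We show that one distribution over designs works for all objectives of bounded curvature.
The loss is additive in the budget, and there is no loss in the objective value.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ and a randomized algorithm with the following guarantee.
Given $q\ge1$, costs $c\in[0,1]^n$, and any $x\in[0,1]^n$ with $X:=B+\sum_ix_iA_i\succ0$, it returns in expected polynomial time a set $S\subseteq[n]$ that always satisfies
\begin{equation}\label{eq:sure}
\sum_{i\in S}c_i\le\inner{c}{x}+Cqd\qquad\text{and}\qquad Y_S\succeq\Big(1-\frac1{2q}\Big)X .
\end{equation}
Moreover, for every objective $\Phi$ of curvature at most $q$,
\[
\Pr\big[\Phi(Y_S)\le\Phi(X)\big]\ge1-e^{-q^2}.
\]
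\end{theorem}

Running times count real arithmetic operations.
The solution $x$ need not be optimal for anything, the matrices $A_i$ may have any rank, and no experiment is repeated.

Call a positive objective \emph{homogeneous} if $\Phi(tY)=\Phi(Y)/t$ for all $t>0$.

\begin{corollary}\label{c:approx}
Let $\Psi_1,\dots,\Psi_m$ be homogeneous objectives, each an increasing function of an objective of curvature at most $\kappa$.
Let $x$ be feasible for~\eqref{eq:relax} with $X\succ0$, and let $\eps\in(0,1)$.
If
\[
k\gtrsim\frac d\eps\cdot\min\Big\{\kappa+\sqrt{\log m},\ \frac1\eps\Big\},
\]
then in expected polynomial time we can find $S$ with $|S|\le k$ and $\Psi_j(Y_S)\le(1+\eps)\Psi_j(X)$ for all $j$.
\end{corollary}

For $m=1$, this gives the budget $\min\{pd/\eps,d/\eps^2\}$ of~\cite{LWZ23}.\footnote{Our proof is independent of that paper. Its May 2023 version deduces $Y^{-p-1}\preceq t^{-p-1}X^{-p-1}$ from $Y\succeq tX$, which is not valid for general noncommuting matrices.}
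It also gives the budget $O(d/\eps)$ for Bayesian D/A-design and for the ratio objectives, the two extensions suggested there.

For minimax design, the budget $O(d\sqrt{\log m}/\eps)$ suffices.
With polynomially many targets and $k\gtrsim d\sqrt{\log d}$, the approximation ratio is $1+O(d\sqrt{\log d}/k)$, compared with $1+O(\sqrt{d/k})$ in~\cite{AZLSW21}.

Neither $\sqrt{\log m}$ nor $\kappa$ can be improved in general.

\begin{theorem}\label{t:lower}
Let $r$ be even, let $d$ be a multiple of $r$, and let $k\ge rd/2$.
There is a classical instance and a fractional solution $x$ with $\sum_ix_i=k$ and $X\succ0$ such that the following hold, even if repetitions are allowed.
\begin{enumerate}
\item There are $m\le11^rd$ targets such that every design with $g_j^\top Y_S^{-1}g_j\le g_j^\top X^{-1}g_j$ for all $j$ has $|S|\ge k+\Omega(d\sqrt r)$.
\item If $k=rd/2$, there is one objective $\Phi$ of curvature $O(\sqrt r)$ such that every design with $\Phi(Y_S)\le\Phi(X)$ has $|S|\ge k+\Omega(d\sqrt r)$.
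\end{enumerate}
\end{theorem}

When $r\ge\log d$, the first item matches Theorem~\ref{t:main} with $q=\Theta(\sqrt r)$.
By scaling up $x$, it also shows that the integrality gap of minimax design is $1+\Omega(d\sqrt{\log m}/k)$ on these instances.

\begin{remark*}
Theorem~\ref{t:main} also applies to network design.
Take the $A_i$ to be the edge Laplacians of an $N$-vertex graph with one vertex grounded, and use one objective for each pair of vertices.
Every connected fractional subgraph $x$ can then be rounded to a subgraph of cost at most $\inner cx+O(N\sqrt{\log N})$ without increasing any effective resistance.
The spectral rounding of~\cite{LZ20}, which preserves more constraints, has cost $(1+O(\eps))\inner cx+O(N/\eps)$.
\end{remark*}

Our constant $C$ is large, so the results say nothing when $k$ is close to $d$.
In particular, we do not resolve the $d$ versus $d^2$ question for E-design with $k=d$ from~\cite{LWZ25}.

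\subsection{Related Work}

Minimax designs are the basic tool in transductive linear bandits, where they are rounded with the general methods listed above~\cite{FJJR19}.
For Bayesian A/C/D/V-design, Derezi\'nski, Liang and Mahoney~\cite{DLM20} obtain a budget of order $d_{\rm eff}/\eps+\log(1/\eps)/\eps^2$, where $d_{\rm eff}\le d$ is an effective dimension.
This bound is incomparable with ours.

Our main technical theorem combines an operator norm bound of Kadison--Singer type~\cite{MSS15,EJ26} with a subgaussian bound of Banaszczyk type~\cite{Ban98}, at the price of leaving some matrices unsigned.
Akbas and Sra~\cite{AS26b} obtain full signings that satisfy Kadison--Singer bounds together with side constraints.
The feature we need here is that both error bounds are measured against a small subset of the input matrices.

We borrow several tools.
Signing by a stationary walk is due to Liu, Sah and Sawhney~\cite{LSS22}, and Smirnov and Vershynin~\cite{SV26} use Metropolis steps for general densities.
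The coupling of three walks is due to Aden-Ali~\cite{Ade26}, and Altschuler and Tikhomirov~\cite{AT26} apply it to a non-Gaussian density.
Truncated determinants serve as weights for operator norm constraints in~\cite{RR26,AS26a,BK26}.
Rounding one bit at a time, and proving rounding lower bounds by volume, go back to~\cite{LSV86}.

\section{The Framework}

We review the Metropolis walk in Section~\ref{ss:walk}, and give the algorithm and the main technical theorem in Section~\ref{ss:alg}.
Section~\ref{ss:plan} derives Theorem~\ref{t:main}, and Section~\ref{ss:ideas} explains what is new.
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms.

\subsection{Metropolis Walk Approach}\label{ss:walk}

Let $\pi$ be a probability density and let $v$ be a vector.
From a point $\eta$ with $\pi(\eta)>0$, a \emph{Metropolis step} moves to $\eta\pm v$ with probabilities
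\begin{equation}\label{eq:metro}
p^\pm=\frac13\min\Big\{1,\frac{\pi(\eta\pm v)}{\pi(\eta)}\Big\},
\end{equation}
and otherwise stays at $\eta$.
The step is reversible with respect to $\pi$, and so it preserves $\pi$.
If we start from $\pi$ and take steps along $v_1,\dots,v_n$, the total displacement is a combination of the $v_i$ with coefficients in $\{-1,0,1\}$.
It is also the difference of two points that are each distributed as $\pi$, which controls its size.

A single walk gives many zero coefficients.
The following lemma removes them.

\begin{lemma}[Three-Way Coupling~{\cite[Section 2]{Ade26}}]\label{l:couple}
Suppose $0\le p_r^\pm\le\frac13$ and $p_r^++p_r^-\ge\frac13$ for $r=1,2,3$.
Then we can sample in constant time $\sigma\in\{-1,0,1\}^3$ such that $\Pr[\sigma_r=\pm1]=p_r^\pm$ for each $r$, and $\sigma_1+\sigma_2+\sigma_3\in\{-1,1\}$ always.
\end{lemma}

If some $p_r^++p_r^-$ is less than $\frac13$, we use a \emph{default coupling}.
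Choose $u$ uniformly modulo $3$.
Set $\sigma_u=1$ with probability $3p_u^+$, set $\sigma_{u+1}=-1$ with probability $3p_{u+1}^-$, and set all remaining entries to zero.
This has the same marginals, and its sum lies in $\{-1,0,1\}$.

\subsection{The Algorithm}\label{ss:alg}

The main loop removes the binary digits of $x$, starting from the least significant one.

\begin{framed}
\noindent\textbf{Rounding Algorithm}

\noindent Input: matrices $B,A_1,\dots,A_n$, vectors $x,c\in[0,1]^n$, and $q\ge1$.
\begin{enumerate}
\item Let $J=\lceil\log_2n\rceil$. Round each $x_i$ up to a multiple of $2^{-J}$.
\item For $j=J,J-1,\dots,1$:
\begin{enumerate}
\item Let $X=B+\sum_ix_iA_i$, and let $O=\{i:2^jx_i\text{ is odd}\}$.
\item Run the two subroutines below on the matrices $2^{-j}X^{-1/2}A_iX^{-1/2}$ for $i\in O$, with $s=2000j^2q$. They return $\xi\in\{-1,0,1\}^O$.
\item For each $i\in O$, subtract $2^{-j}$ from $x_i$ if $\xi_i=-1$, and add $2^{-j}$ otherwise.
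\end{enumerate}
\item Return $S=\{i:x_i=1\}$.
\end{enumerate}
\end{framed}

After round $j$, each $x_i$ is a multiple of $2^{1-j}$ in $[0,1]$, so the final $x$ is integral.
The matrices passed to the subroutines have sum at most $I$, because $x_i\ge2^{-j}$ for $i\in O$.

In describing the subroutines, we call their input $A_1,\dots,A_n$ again.
We also assume that $P:=\sum_iA_i$ equals $I$.
Otherwise, we restrict to the range of $P$ and replace $A_i$ by $P^{-1/2}A_iP^{-1/2}$.
(If $P=0$, the dimension is zero and empty determinants equal $1$.)

For a set $R\subseteq[n]$, called the \emph{reserve}, and for $y\in\R^{[n]\setminus R}$, define
\[
M=\frac1s\sum_{i\in R}A_i,\qquad\Delta(y)=\sum_{i\notin R}y_iA_i,\qquad
Q_R(y)=\begin{pmatrix}I&\Delta(y)\\ \Delta(y)&M\end{pmatrix}.
\]
By the Schur complement, $Q_R(y)\succ0$ if and only if $\Delta(y)^2\prec M$.
Let $\phi(Q)=\det(Q)^3$ if $Q\succ0$, and $\phi(Q)=0$ otherwise.
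Put
\[
Z(R)=\E_{y\sim N(0,I)}\,\phi(Q_R(y)).
\]
When $Z(R)>0$, let $\mu_R$ be the distribution with density proportional to $\phi(Q_R(y))e^{-|y|^2/2}$, and let $\E_R$ denote its expectation.
Let $G_1,G_2$ be the two diagonal blocks of $Q_R(y)^{-1}$.
Every $i\in[n]$ has two \emph{scores} $a_i,b_i$, defined by
\[
\alpha_i=\inner{G_1}{A_i},\qquad\beta_i=\inner{G_2}{A_i},\qquad a_i=\E_R\,\alpha_i,\qquad b_i=\E_R\,\beta_i .
\]

\begin{framed}
\noindent\textbf{Reserve Subroutine}

\noindent Start with $R=[n]$, and repeat the following.
\begin{enumerate}
\item Compute estimates $\tilde a_i\in[a_i,2a_i]$ and $\tilde b_i\in[b_i,2b_i]$ for all $i$.
\item If some $i\notin R$ has $\tilde b_i>1/12$, add one such $i$ to $R$.
\item Otherwise, if some $i\in R$ has $\tilde a_i\le1/s$ and $\tilde b_i\le10^{-4}$, remove one such $i$ from $R$.
\item If neither case applies, return $R$.
\end{enumerate}
\end{framed}

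The second subroutine walks on triples $\eta=(y,\Gamma,\tau)$, where $\Gamma$ is a symmetric matrix and $\tau\in\R$.
Symmetric matrices carry the Frobenius inner product.
Let $\pi$ be the product distribution in which $y\sim\mu_R$, and $\Gamma,\tau$ are standard Gaussian.

\begin{framed}
\noindent\textbf{Signing Subroutine}
\begin{enumerate}
\item Sample $\eta_1,\eta_2,\eta_3$ from $\pi$. Set $\xi_i=0$ for $i\in R$.
\item For each $i\notin R$, in increasing order:
\begin{enumerate}
\item Let $w_i=\frac13\big(e_i,\ M^{-1/2}A_iM^{-1/2},\ c_i\big)$. Compute $p_r^\pm$ from~\eqref{eq:metro} at $\eta_r$ with $v=w_i$.
\item Sample $\sigma$ by Lemma~\ref{l:couple} if it applies, and by the default coupling otherwise.
\item Set $\eta_r\gets\eta_r+\sigma_rw_i$ for $r=1,2,3$, and set $\xi_i=\sigma_1+\sigma_2+\sigma_3$.
\end{enumerate}
\item Return $\xi$.
\end{enumerate}
\end{framed}

\subsubsection{Main Technical Theorem}

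We first analyze the \emph{ideal} algorithm, in which all estimates are correct and all samples are exact.

\begin{theorem}\label{t:tech}
Let $A_1,\dots,A_n\succeq0$ have sum at most $I_d$, let $c\in[0,1]^n$, and let $s\ge1$.
The subroutines return a set $R$ with $|R|\le8\cdot10^4sd$, and a random $\xi\in\{-1,0,1\}^n$ that vanishes on $R$.
Write $M=\frac1s\sum_{i\in R}A_i$ and $\Delta=\sum_i\xi_iA_i$.
Conditioned on $R$:
\begin{enumerate}
\item $\Delta^2\preceq18^2M$ always.
\item $\Pr\big[\inner H\Delta<-18t\inner HM\big]\le e^{-t^2/2}$ for every $H\succeq0$ and $t\ge0$.
\item $\E\,|\{i\notin R:\xi_i=0\}|\le6d$ and $\E\,|\inner c\xi|\le18$.
\end{enumerate}
\end{theorem}

\subsection{The Proof Plan}\label{ss:plan}

Besides Theorem~\ref{t:tech}, which is proved in Section~\ref{s:analysis}, we need two statements.

\subsubsection{Running Time}

The distribution $\mu_R$ is log-concave, so we can sample from it and estimate the scores.
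The details are in Appendix~\ref{a:omitted}.

\begin{proposition}\label{p:time}
The ideal algorithm can be simulated to total variation distance $\delta$ in time polynomial in $n,d,q$ and $\log(1/\delta)$.
\end{proposition}

\subsubsection{Approximation Guarantee}

The reserve is rounded up, which creates a surplus $sM$.
In Section~\ref{ss:round} we show that this surplus pays for the error $\Delta$.

\begin{proposition}\label{p:round}
Consider a round of the ideal algorithm with $s=2000q'$ and $q'\ge1$, and let $X,X'$ be the information matrices before and after it.
Then $X'\succeq(1-\frac1{20q'})X$.
For every objective $\Phi$ of curvature at most $q'$, conditioned on the earlier rounds,
\[
\Pr[\Phi(X')>\Phi(X)]\le e^{-2q'^2}.
\]
\end{proposition}

\subsubsection{Proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $q>n$, return $S=[n]$.
So assume $q\le n$, and consider the ideal algorithm.

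Step 1 raises the cost by at most $1$, and it can only increase the information matrix.
Round $j$ raises the cost by at most
\[
2^{-j}\big(|R|+|\{i\in O\setminus R:\xi_i=0\}|+|\inner c\xi|\big).
\]
By Theorem~\ref{t:tech}, the sum of these nonnegative bounds has expectation at most
\[
1+\sum_{j\ge1}2^{-j}\big(1.6\cdot10^8j^2qd+6d+18\big)\le10^9qd .
\]
By Markov's inequality, the cost bound in~\eqref{eq:sure} holds with probability at least $\frac12$ for $C=2\cdot10^9$.

Now apply Proposition~\ref{p:round} to round $j$ with $q'=j^2q$.
Since $\sum_j\frac1{20j^2q}\le\frac1{2q}$, the matrix inequality in~\eqref{eq:sure} always holds.
If $\Phi$ has curvature at most $q$, the probability that it increases in some round is at most $\sum_je^{-2j^4q^2}\le1.01e^{-2q^2}$.

The actual algorithm runs the simulation of Proposition~\ref{p:time} with $\delta=0.1e^{-2q^2}$, and repeats it until~\eqref{eq:sure} holds.
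Each attempt succeeds with probability at least $\frac12-\delta\ge0.48$.
Hence the returned set has $\Phi(Y_S)>\Phi(X)$ with probability at most $1.11e^{-2q^2}/0.48\le e^{-q^2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:approx}]
Apply Theorem~\ref{t:main} with unit costs to $\theta x$, where $\theta=1-\eps/4$.
The information matrix of $\theta x$ is at least $\theta X$, and $|S|\le k$ as soon as $k\ge4Cqd/\eps$.

For the first term of the minimum, take $q=\max\{\kappa,\sqrt{\ln(2m)}\}$.
By a union bound, with probability at least $\frac12$ we have $\Psi_j(Y_S)\le\Psi_j(X)/\theta$ for all $j$.
We evaluate the objectives and repeat until this happens.
For the second term, take $q=2/\eps$, so that $Y_S\succeq\theta^2X$.
In both cases we conclude from $\theta^{-2}\le1+\eps$.
\end{proof}

\subsection{New Ideas}\label{ss:ideas}

A rounding error affects an objective through a linear term and a quadratic term.
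Independent sampling makes the linear term of order $\sqrt{d/k}$ for a typical target, even though its mean is zero.
For a single objective it is enough to control the mean, but for many objectives we must reduce the fluctuation itself.

An operator norm bound alone does not do this.
It also does not suffice for the quadratic term, because the error can be much larger than $\sqrt{d/k}$ in directions that few experiments cover.
We therefore measure both terms against one matrix $M$ that is built from actual experiments.
This leads to the constraint $\Delta^2\prec M$, and hence to the block matrix $Q_R$.

The difficulty is to show that a walk confined by this constraint is rarely stuck.
We do not prove this for a given $M$.
Instead, we choose the reserve by local search on the potential $\log Z(R)-|R|/(15s)$.
At the end, the scores $b_i$ outside the reserve are small.
One Gaussian integration by parts then bounds both the size of the reserve and the number of stuck steps.

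\section{The Analysis of One Round}\label{s:analysis}

We prove Theorem~\ref{t:tech} in Sections~\ref{ss:scores} to~\ref{ss:signs}, where $\sum_iA_i=I$, and then Proposition~\ref{p:round} in Section~\ref{ss:round}.

\subsection{Moments of the Scores}\label{ss:scores}

The function $\phi$ is log-concave on symmetric matrices.
It is $C^2$, because $\det^3$ vanishes to third order on the boundary of the cone, and its first two derivatives grow at most polynomially.
So we may differentiate twice under Gaussian expectations and integrate by parts.
For $Q\succ0$, symmetric $W$, and $N=Q^{-1/2}WQ^{-1/2}$, we have $\phi(Q+tW)=\phi(Q)\phi(I+tN)$.
At $t=0$ this gives
\begin{equation}\label{eq:deriv}
\frac{d}{dt}\phi(Q+tW)=3\phi(Q)\tr N,\qquad
\frac{d^2}{dt^2}\phi(Q+tW)=\phi(Q)\big(9(\tr N)^2-3\tr N^2\big).
\end{equation}
Both derivatives vanish when $Q$ is not positive definite.

For $Q=Q_R(y)\succ0$, let
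\[
\widehat A_i=\begin{pmatrix}0&A_i\\A_i&0\end{pmatrix},\qquad N_i=Q^{-1/2}\widehat A_iQ^{-1/2}.
\]
Put $U=Q^{-1/2}\binom{A_i^{1/2}}0$ and $V=Q^{-1/2}\binom0{A_i^{1/2}}$.
Then $N_i=UV^\top+VU^\top$, $\|U\|_F^2=\alpha_i$ and $\|V\|_F^2=\beta_i$.
Therefore
\begin{equation}\label{eq:nuclear}
\tr N_i^2\le\|N_i\|_*^2\le4\alpha_i\beta_i .
\end{equation}

\begin{lemma}\label{l:moments}
If $Z(R)>0$, then for all $i\in[n]$,
\[
\E_R\,\alpha_i^2\le\tfrac32a_i^2,\qquad\E_R\,\beta_i^2\le\tfrac32b_i^2,\qquad\E_R\,\alpha_i\beta_i\le\tfrac32a_ib_i .
\]
\end{lemma}
\begin{proof}
Fix $W\succeq0$, and let $z(t)=\E_{y\sim N(0,I)}\phi(Q_R(y)+tW)$.
By Pr\'ekopa's theorem (Theorem~\ref{t:prekopa}), $z$ is log-concave, so $z''(0)/z(0)\le(z'(0)/z(0))^2$.
In~\eqref{eq:deriv} we have $N\succeq0$, and thus $\tr N^2\le(\tr N)^2$.
It follows that
\[
6\,\E_R(\tr N)^2\le\frac{z''(0)}{z(0)}\le9(\E_R\tr N)^2 .
\]
The choices $W=\diag(A_i,0)$ and $W=\diag(0,A_i)$ give the first two bounds.
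The third follows by Cauchy--Schwarz.
\end{proof}

\subsection{Progress of the Local Search}

\begin{lemma}\label{l:progress}
Each update of the Reserve Subroutine increases $\log Z(R)-|R|/(15s)$ by at least $1/(30s)$.
There are at most $2n$ updates, and $Z(R)>0$ and $M\succeq e^{-n}I/s$ hold throughout.
\end{lemma}
\begin{proof}
Initially $Z([n])=s^{-3d}>0$.
Consider an update of the element $i$, and let $W=\diag(0,A_i/s)$.

\emph{Adding $i$.}
Here $b_i>1/24$.
Let $h(t)$ be the expectation of $\phi(Q_R(y)+W)$ when $y_i=t$ and the other coordinates are standard Gaussian.
By Pr\'ekopa's theorem, $h$ is log-concave.
It is also even, because conjugation by $\diag(I,-I)$ replaces $y$ by $-y$.
So $h$ is maximized at $0$, and
\[
Z(R\cup\{i\})=h(0)\ge\E_{y\sim N(0,I)}\phi(Q_R(y)+W)\ge Z(R)\,\E_R(1+\beta_i/s)^3\ge Z(R)\Big(1+\frac1{8s}\Big).
\]
The second inequality uses $\det(I+N)\ge1+\tr N$ for $N\succeq0$.
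Hence the potential increases by at least $\frac1{9s}-\frac1{15s}\ge\frac1{30s}$.

\emph{Removing $i$.}
Here $a_i\le1/s$ and $b_i\le10^{-4}$.
We use that every symmetric $N$ satisfies
\begin{equation}\label{eq:detlower}
\phi(I+N)\ge1+3\tr N-10\|N\|_*^2 .
\end{equation}
Indeed, if $\|N\|_*\le\frac12$, then $\ln(1+\lambda)\ge\lambda-\lambda^2$ for each eigenvalue, so $\phi(I+N)\ge\exp(3\tr N-3\tr N^2)$.
If $\|N\|_*>\frac12$, the right side of~\eqref{eq:detlower} is negative.

Removing $i$ changes $Q=Q_R(y)$ into $Q-W+g\widehat A_i$, where $g$ is a new independent standard Gaussian.
Keeping only those $y$ with $Q\succ0$, we get
\[
Z(R\setminus\{i\})\ge Z(R)\,\E_R\E_g\,\phi(I+N),\qquad N=gN_i-Q^{-1/2}WQ^{-1/2}.
\]
We have $\E\tr N=-b_i/s$.
By~\eqref{eq:nuclear} and Lemma~\ref{l:moments},
\[
\E\|N\|_*^2\le8\,\E_R\,\alpha_i\beta_i+\frac2{s^2}\E_R\,\beta_i^2\le12a_ib_i+\frac{3b_i^2}{s^2}\le\frac{15b_i}s .
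\]
So~\eqref{eq:detlower} gives $Z(R\setminus\{i\})/Z(R)\ge1-153b_i/s\ge1-\frac1{60s}\ge e^{-1/(30s)}$.
The potential increases by at least $\frac1{15s}-\frac1{30s}=\frac1{30s}$.

\emph{Termination.}
When $Q_R(y)\succ0$, we have $\det Q_R(y)=\det(M-\Delta(y)^2)\le\det M$.
Since $sM\preceq I$, it follows that $Z(R)\le(\det M)^3\le Z([n])$.
The potential can thus increase by at most $n/(15s)$ in total, which allows at most $2n$ updates.
As it never decreases, $\det(sM)^3\ge Z(R)/Z([n])\ge e^{-n/(15s)}$.
Together with $sM\preceq I$, this gives $sM\succeq e^{-n}I$.
\end{proof}

\subsection{Size of the Reserve}

\begin{lemma}\label{l:size}
When the Reserve Subroutine stops, $\sum_{i=1}^na_i\le4d$ and $|R|\le8\cdot10^4sd$.
\end{lemma}
\begin{proof}
Let $T=\E_R[\tr G_1+\inner{G_2}M]$, which is finite.
Since $\sum_iA_i=I$,
\begin{equation}\label{eq:T}
T=\sum_{i=1}^na_i+\frac1s\sum_{i\in R}b_i .
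\end{equation}
From $\sum_{i\notin R}y_i\widehat A_i=Q_R(y)-\diag(I,M)$ we obtain
\[
\sum_{i\notin R}y_i\tr N_i=2d-\tr G_1-\inner{G_2}M .
\]
For $f(y)=\phi(Q_R(y))$ and standard Gaussian $y$, integration by parts gives $\E[y_i\partial_if]=\E[\partial_i^2f]$.
Sum this over $i\notin R$, divide by $Z(R)$, and apply~\eqref{eq:deriv}, \eqref{eq:nuclear} and Lemma~\ref{l:moments}:
\[
3(2d-T)=\sum_{i\notin R}\E_R\big[9(\tr N_i)^2-3\tr N_i^2\big]\ge-18\sum_{i\notin R}a_ib_i .
\]
No element can be added, so $b_i\le1/12$ for all $i\notin R$.
By~\eqref{eq:T}, we get $T\le2d+T/2$.
Hence $\sum_ia_i\le T\le4d$.

No element can be removed, so each $i\in R$ has $a_i>1/(2s)$ or $b_i>10^{-4}/2$.
Therefore
\[
|R|\le\sum_{i\in R}\big(2sa_i+2\cdot10^4b_i\big)\le2\cdot10^4sT\le8\cdot10^4sd .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{t:tech}}\label{ss:signs}

We first check that normalizing by $P=\sum_iA_i\preceq I$ is harmless.
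If $\widetilde\Delta,\widetilde M$ are the normalized matrices, then $\Delta=P^{1/2}\widetilde\Delta P^{1/2}$ and $M=P^{1/2}\widetilde MP^{1/2}$.
The first item transfers because $\Delta^2=P^{1/2}\widetilde\Delta P\widetilde\Delta P^{1/2}\preceq P^{1/2}\widetilde\Delta^2P^{1/2}$.
The second transfers by replacing $H$ with $P^{1/2}HP^{1/2}$.
The dimension does not increase.
So assume $P=I$.

The bound on $|R|$ is Lemma~\ref{l:size}.
Now fix $R$.
Conditioned on the past of all three walks, each walk takes a Metropolis step from its own position, whichever coupling is used.
By induction, each $\eta_r$ has distribution $\pi$ at every time.
By construction,
\begin{equation}\label{eq:six}
\Big((\xi_i)_{i\notin R},\ M^{-1/2}\Delta M^{-1/2},\ \inner c\xi\Big)=3\sum_{i\notin R}\xi_iw_i=3\sum_{r=1}^3\big(\eta_r^{\rm end}-\eta_r^{\rm start}\big).
\end{equation}

\emph{The matrix bound.}
Each of the six points in~\eqref{eq:six} satisfies $\Delta(y)^2\prec M$, that is, $\|\Delta(y)M^{-1/2}\|<1$.
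By the triangle inequality $\|\Delta M^{-1/2}\|\le18$, which is the first item.

\emph{The tail bound.}
Let $L=M^{1/2}HM^{1/2}$, so that $\|L\|_F\le\tr L=\inner HM$.
By~\eqref{eq:six}, $\inner H\Delta/18$ is the average of six variables, each with distribution $N(0,\|L\|_F^2)$.
By Jensen's inequality, its moment generating function is at most that of $N(0,\|L\|_F^2)$.
The Chernoff bound gives the second item.
In the same way, $\inner c\xi/18$ is an average of six standard Gaussians, so $\E|\inner c\xi|\le18$.

\emph{The number of zeros.}
Let $i\notin R$.
Since $G_2=(M-\Delta(y)^2)^{-1}\succeq M^{-1}$, we have
\[
\|M^{-1/2}A_iM^{-1/2}\|_F\le\inner{M^{-1}}{A_i}\le b_i\le1 ,
\]
and so $|w_i|^2\le\frac13$.
Suppose a walk is at a point $\eta$ where $\alpha_i\beta_i\le\frac14$.
Then $\tr N_i^2\le1$ by~\eqref{eq:nuclear}, so $I\pm N_i/3\succ0$, and
\[
\frac{\pi(\eta+w_i)}{\pi(\eta)}\cdot\frac{\pi(\eta-w_i)}{\pi(\eta)}=e^{-|w_i|^2}\det\Big(I-\frac{N_i^2}9\Big)^3\ge e^{-1/3}\Big(\frac89\Big)^3\ge\frac14 .
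\]
Either one of the two ratios is at least $1$, or both are below $1$ and their sum is at least $1$ by the AM--GM inequality.
In both cases $p^++p^-\ge\frac13$.

Thus $\xi_i=0$ is possible only if $\alpha_i\beta_i>\frac14$ for one of the three walks.
By Markov's inequality and Lemma~\ref{l:moments}, this has probability at most $3\cdot4\cdot\frac32a_ib_i\le\frac32a_i$.
By Lemma~\ref{l:size}, the sum over $i$ is at most $6d$.\qed

\subsection{Change of Objective Value in One Round}\label{ss:round}

The error $\Delta$ may be too large for Definition~\ref{d:curv}.
This happens only in directions where $M$ is large, and there the surplus absorbs the error completely.

\begin{lemma}\label{l:absorb}
Let $q\ge1$, $s=2000q$ and $M\succeq0$.
Let $\Pi$ be the projection onto the eigenvectors of $M$ with eigenvalue at most $(36q)^{-2}$.
If $\Delta$ is symmetric and $\Delta^2\preceq18^2M$, then $E:=\Pi(\Delta+36qM)\Pi$ satisfies
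\[
\|E\|\le1/q\qquad\text{and}\qquad\Delta+sM\succeq E+qE^2 .
\]
\end{lemma}
\begin{proof}
Write $|f|_M=|M^{1/2}f|$, so that $|\Delta f|\le18|f|_M$ for all $f$.
Decompose $f=u+v$ with $u=\Pi f$.
As $\Pi$ commutes with $M$, both $|u|_M$ and $|v|_M$ are at most $|f|_M$.
By the choice of $\Pi$,
\[
|u|_M\le\frac{|u|}{36q},\qquad|Mu|\le\frac{|u|_M}{36q},\qquad|v|\le36q|v|_M .
\]
Hence $|Ef|\le|\Delta u|+36q|Mu|\le19|u|_M$.
This shows both $\|E\|\le1/q$ and $qE^2\preceq361qM$.
Moreover,
\[
f^\top(\Delta-E)f=v^\top\Delta(f+u)-36q|u|_M^2\ge-(36\cdot36+36)\,q|f|_M^2=-1332q|f|_M^2 .
\]
The lemma follows because $1332+361\le2000$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:round}]
Write $q$ for $q'$, and change basis so that $X=I$.
All elements with $\xi_i=0$ are rounded up, and they include $R$.
Thus $X'\succeq I+\Delta+sM$, with $\Delta,M$ as in Theorem~\ref{t:tech}.
For every $f$,
\[
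f^\top(\Delta+sM)f\ge-18|f||f|_M+s|f|_M^2\ge-\frac{81}s|f|^2\ge-\frac{|f|^2}{20q},
\]
which proves the first claim.

Let $H$ be the matrix given by Definition~\ref{d:curv} at $X=I$ with $\kappa=q$.
By monotonicity and Lemma~\ref{l:absorb},
\[
\Phi(X')\le\Phi(I+E+qE^2)\le\Phi(I)-\inner HE=\Phi(I)-\inner{\Pi H\Pi}{\Delta+36qM}.
\]
The matrix $\Pi H\Pi\succeq0$ is fixed once $R$ is fixed.
By the second item of Theorem~\ref{t:tech} with $t=2q$, the last inner product is negative with probability at most $e^{-2q^2}$.
\end{proof}

\section{The Integrality Gap}

We prove Theorem~\ref{t:lower}.
All designs in our instance have integer information matrices, while $X$ is far from every integer matrix in nuclear norm.

\begin{lemma}\label{l:far}
There is a constant $c_0\in(0,1]$ with the following property.
For every even $r=2h$, some $W\in[0,1]^{h\times h}$ satisfies $\|N-W\|_*\ge c_0r^{3/2}$ for all integer matrices $N$.
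\end{lemma}
\begin{proof}
Let $K$ and $K^\circ$ be the unit balls of the operator and nuclear norms on $h\times h$ matrices.
They are polar to each other.
By the standard net argument, a matrix with independent uniform entries in $[-\frac12,\frac12]$ has norm at most $C_1\sqrt h$ with probability at least $\frac12$, for an absolute constant $C_1$.
So $\vol K\ge\frac12(C_1\sqrt h)^{-h^2}$.
By Theorem~\ref{t:santalo}, $\vol K^\circ\le2(2\pi eC_1h^{-3/2})^{h^2}$.
For small $c_0$, the ball $c_0r^{3/2}K^\circ$ has volume less than $1$, so its integer translates do not cover the unit cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $h=r/2$ and $\lambda=2k/d\ge r$.
The instance is a direct sum of $d/r$ identical blocks of dimension $r$.
A block has the vectors $e_a\pm e_{h+b}$ for $a,b\in[h]$, with fractional weights $\lambda/r\pm W_{ab}/2$.
We spread each weight over enough copies of its vector to make $x\in[0,1]^n$.
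The information matrix of a block is
\[
X_0=\begin{pmatrix}\lambda I&W\\W^\top&\lambda I\end{pmatrix},
\]
and $0\prec X_0\preceq2\lambda I$ because $\|W\|\le h$.
All vectors have squared length $2$.
Hence $\sum_ix_i=\frac12\tr X=k$, and every design $S$ satisfies
\begin{equation}\label{eq:count}
|S|-k=\tfrac12\tr(Y_S-X).
\end{equation}
Let $Y_0$ be a block of $Y_S$, and let $D=Y_0-X_0$.
The upper right block of $D$ is $N-W$ for an integer matrix $N$, so
\begin{equation}\label{eq:far}
\|D\|_*\ge c_0r^{3/2}.
\end{equation}

\emph{Many targets.}
In each block, take the targets $g=X_0f$ for all nonzero $f\in\mathbb Z^r$ with $|f|\le2\sqrt r$.
The unit cubes centered at these $f$ lie in a ball of radius $2.5\sqrt r$, so there are at most $11^r$ of them.
Suppose $g^\top Y_0^{-1}g\le g^\top X_0^{-1}g$ for all targets.
By Cauchy--Schwarz,
\[
(f^\top X_0f)^2=(f^\top g)^2\le(f^\top Y_0f)(g^\top Y_0^{-1}g)\le(f^\top Y_0f)(f^\top X_0f).
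\]
So $f^\top Df\ge0$ for all these $f$.
In particular, the diagonal of $D$ is nonnegative.

Given $u\in\R^r$ with $|u|^2=r$, round its coordinates independently to neighboring integers so that $\E f=u$.
Then $|f|\le2\sqrt r$, and
\[
0\le\E f^\top Df=u^\top Du+\sum_aD_{aa}\operatorname{Var}(f_a)\le u^\top Du+\tfrac14\tr D .
\]
Every eigenvalue of $D$ is therefore at least $-\tr D/(4r)$, which gives $\|D\|_*\le\frac32\tr D$.
Summing over the blocks and using~\eqref{eq:count} and~\eqref{eq:far}, we obtain $|S|-k\ge c_0d\sqrt r/3$.

\emph{One objective.}
Now $\lambda=r$.
Let $p=4\sqrt r/c_0$ and $\Phi(Y)=\tr\big((X^{1/2}Y^{-1}X^{1/2})^p\big)$, which has curvature at most $2p$.
Write $X^{-1/2}(Y_S-X)X^{-1/2}=F_+-F_-$ for the decomposition into positive and negative parts.
For $t>-1$ we have $(1+t)^{-p}\ge e^{-pt}\ge2p\max\{-t,0\}$.
So $\Phi(Y_S)\le\Phi(X)=d$ implies $\tr F_-\le d/(2p)$.
By~\eqref{eq:far} and $X\preceq2rI$,
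\[
c_0d\sqrt r\le\|Y_S-X\|_*\le\inner X{F_++F_-}=\tr(Y_S-X)+2\inner X{F_-}\le\tr(Y_S-X)+\frac{2rd}p .
\]
By~\eqref{eq:count}, this gives $|S|-k\ge c_0d\sqrt r/4$.
\end{proof}

\appendix

\section{Background}

\begin{theorem}[Pr\'ekopa~\cite{Pre73}]\label{t:prekopa}
If $f(t,y)$ is jointly log-concave, then $\int f(t,y)\,dy$ is log-concave in $t$.
\end{theorem}

\begin{theorem}[Lieb--Thirring~\cite{LT76}]\label{t:LT}
For $L,Z\succeq0$ and real $p\ge1$, we have $\tr\big((L^{1/2}ZL^{1/2})^p\big)\le\tr(L^pZ^p)$.
\end{theorem}

\begin{theorem}[Blaschke--Santal\'o, see~\cite{Pis89}]\label{t:santalo}
A symmetric convex body $K\subset\R^N$ and its polar satisfy $\vol K\cdot\vol K^\circ\le(\vol B_2^N)^2\le(2\pi e/N)^N$, where $B_2^N$ is the Euclidean unit ball.
\end{theorem}

We use the following special case of log-concave rounding and sampling.

\begin{theorem}[\cite{LV06}]\label{t:sample}
Let $f$ be a log-concave function on $\R^N$, given by an evaluation oracle.
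Suppose $f(y)\le f(0)e^{-|y|^2/2}$ for all $y$, and $f(y)\ge f(0)/2>0$ for $|y|\le\rho$, where $0<\rho<1$.
Then the density proportional to $f$ can be sampled to total variation distance $\delta$ in time polynomial in $N$, $\log(1/\rho)$ and $\log(1/\delta)$.
\end{theorem}

\section{Omitted Proofs}\label{a:omitted}

\begin{proof}[Proof of Lemma~\ref{l:examples}]
Each of the three classes is closed under a change of basis, so assume $X=I$.

For the first item, let $\|E\|\le1/(6\kappa)$ and $Y_t=I+tE+6\kappa t^2E^2$ for $t\in[0,1]$.
Then $Y_t\succeq\frac34I$, and the derivative $Y_t'=E(I+12\kappa tE)$ commutes with $Y_t$.
Since $\|I+12\kappa tE\|\le3$, we have $Y_t'Y_t^{-1}Y_t'\preceq12E^2$.
With $H_t=-\nabla\Phi(Y_t)\succeq0$,
\[
\frac{d^2}{dt^2}\Phi(Y_t)\le\kappa\inner{H_t}{Y_t'Y_t^{-1}Y_t'}-12\kappa\inner{H_t}{E^2}\le0 .
\]
Hence $\Phi(Y_1)\le\Phi(I)-\inner{H_0}E$.

For the other items, let $p\ge1$ and $|t|\le1/(2p)$.
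By concavity of $z\mapsto z^{1/p}$,
\[
(1-pt)^{-1/p}\le1+\frac t{1-pt}=1+t+\frac{pt^2}{1-pt}\le1+t+2pt^2 .
\]
Applying this to the eigenvalues of $E$, we obtain
\begin{equation}\label{eq:power}
(I+E+2pE^2)^{-p}\preceq I-pE\qquad\text{for }\|E\|\le1/(2p).
\end{equation}

For the second item, let $H$ be a supergradient of $F$ at $I$.
It is positive semidefinite because $F$ is nondecreasing.
By~\eqref{eq:power} with $p=1$, we have $F((I+E+2E^2)^{-1})\le F(I-E)\le F(I)-\inner HE$.

For the third item, let $L_j=K_jK_j^\top$ and $Y=I+E+2pE^2$.
The matrices $K_j^\top Y^{-1}K_j$ and $L_j^{1/2}Y^{-1}L_j^{1/2}$ have the same nonzero eigenvalues.
By Theorem~\ref{t:LT} and~\eqref{eq:power},
\[
\tr\big((K_j^\top Y^{-1}K_j)^p\big)\le\tr(L_j^pY^{-p})\le\tr L_j^p-p\inner{L_j^p}E .
\]
So we can take $H=p\sum_jL_j^p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:time}]
Consider a reserve $R$ visited by the ideal algorithm, and let $f(y)=\phi(Q_R(y))e^{-|y|^2/2}$.
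This function is log-concave and easy to evaluate.
It satisfies $f(y)\le f(0)e^{-|y|^2/2}$, since $\phi(Q_R(y))\le(\det M)^3$.

By Lemma~\ref{l:progress}, $Q_R(0)\succeq e^{-n}I/s$.
Also $\|\Delta(y)\|\le|y|$.
Hence, for $|y|\le\rho:=e^{-n}/(100ds)$, we have $Q_R(y)\succeq(1-\frac1{100d})Q_R(0)$, and so $f(y)\ge f(0)/2$.
By Theorem~\ref{t:sample}, we can sample from $\mu_R$ in polynomial time.

By Lemma~\ref{l:moments}, the variance of $\alpha_i$ or $\beta_i$ is at most half of its squared mean.
So a median of means of $O(\log(1/\delta'))$ samples estimates a score to relative error $\frac13$ with probability $1-\delta'$.
Multiplying by $\frac32$ gives an estimate in the required range.

There are $\lceil\log_2n\rceil$ rounds, with at most $2n$ updates in each.
Choose $\delta'$ and the sampling errors so that their total over all calls is at most $\delta$.
The execution can then be coupled to agree with an ideal one with probability at least $1-\delta$.
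We abort and count the attempt as failed if a round exceeds $2n$ updates, if the bound on $M$ fails, or if a sample has density zero.
None of these events occurs in an ideal execution.
\end{proof}

\end{document}
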